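\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{\bf Permutation Eventowns beyond Powers of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\frenchspacing

\begin{abstract}
Call $\cF \subseteq S_n$ \emph{even-cycle-intersecting} if the quotient of any two distinct members has a cycle of even length. Lindzey proved that such a family has at most $2^{n-1}$ members, and conjectured that the extremal families are the double-translates of Sylow 2-subgroups. We lower the bound to $2^{n-2}$ whenever $n$ is not a power of 2, and show that the new bound is attained for all $n = 2^a+2^b-2^c$ with $a \geq b > c \geq 0$. We also decide the conjecture for every $n$: a Sylow 2-subgroup has maximum size if and only if $n$ has at most two 1's in binary, and the conjectured list of extremal families is correct only for $n \leq 4$. Finally, we construct families of size at least $2^n n^{-1/4-o(1)}$ for all $n$. The upper bound is proved in a Clifford algebra over $\mathbb{F}_p$, where $p$ is an odd prime dividing $n$.
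\end{abstract}

\section{Introduction}

Problems of Erd\H{o}s--Ko--Rado type ask for the largest family of objects in which every pair intersects in some prescribed sense (see~\cite{GodsilMeagher}). When the objects are elements of a group, the condition is usually placed on the quotient $\sigma\pi^{-1}$. Lindzey~\cite{Lindzey} recently studied the condition that this quotient have even order, as a counterpart for permutations of the eventown problem for sets~\cite{Berlekamp}.

\begin{definition}
A family $\cF \subseteq S_n$ is \emph{even-cycle-intersecting} if $\sigma\pi^{-1}$ has a cycle of even length for all distinct $\sigma,\pi \in \cF$. We write $\alpha_n$ for the largest size of such a family, and call a family of that size \emph{extremal}.
\end{definition}

Let $s(n)$ be the number of 1's in the binary expansion of $n$. A Sylow 2-subgroup $P_n \leq S_n$ has order $2^{n-s(n)}$. It is even-cycle-intersecting, and so are its \emph{double-translates} $\sigma P_n \pi$. The main theorem of~\cite{Lindzey} states that
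\begin{equation}\label{eq:old}
\alpha_n \leq 2^{n-1} \quad \text{for all } n \geq 2,
\end{equation}
which is sharp when $n$ is a power of 2. For other $n$, this leaves a gap of a factor $2^{s(n)-1}$, which can be as large as $(n+1)/2$. We know of no later work that narrows it. Lindzey expected the lower bound to be the truth.

\begin{conjecture}[Lindzey~\cite{Lindzey}]\label{con:sylow}
For each $n \geq 2$, a family in $S_n$ is extremal exactly when it is a double-translate of $P_n$.
\end{conjecture}

Our main result improves~\eqref{eq:old} for every $n$ at which it was not known to be sharp.

\begin{theorem}[Main Result]\label{thm:main}
If $n$ is not a power of 2, then $\alpha_n \leq 2^{n-2}$. Equality holds whenever $n = 2^a+2^b-2^c$ for integers $a \geq b > c \geq 0$.
\end{theorem}

\noindent The equality cases are those $n$ for which the 1's after the leading binary digit form a single run. Together with~\eqref{eq:old}, they determine $\alpha_n$ for all $n \leq 24$ except $13$ and $21$. For example, $\alpha_7 = 32$, whereas $|P_7| = 16$. More generally, if $n = 2^k-1 \geq 3$, then $\alpha_n$ is exactly $(n+1)/4$ times $|P_n|$. So Conjecture~\ref{con:sylow} is false, and we can say precisely where it fails.

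\begin{theorem}\label{thm:sylow}
Let $n \geq 2$. The Sylow 2-subgroups of $S_n$ are extremal if and only if $s(n) \leq 2$. The statement of Conjecture~\ref{con:sylow} holds if and only if $n \leq 4$.
\end{theorem}

We do not determine $\alpha_n$ for every $n$, but the bound of Theorem~\ref{thm:main} is never far from the truth.

\begin{theorem}\label{thm:all}
For all $n \geq 2$, we have $\alpha_n \geq 2^{\,n - \frac14 \log_2 n - O((\log n)^{2/3})} = 2^n n^{-1/4-o(1)}$.
\end{theorem}

\noindent Since $s(n) = (\tfrac12+o(1))\log_2 n$ on a set of integers of density 1, the Sylow 2-subgroups are too small by a factor of at least $n^{1/4-o(1)}$ for almost all $n$.

The proof of~\eqref{eq:old} is an eigenvalue argument. No such argument can prove Theorem~\ref{thm:main}, since the Lov\'asz $\vartheta$-function of the relevant graph is already too large when $n=6$ (see Section~\ref{sec:steinberg}). Instead, we use a rank bound over a finite field in the manner of Haemers~\cite{Haemers}. The underlying representation theory is classical. Schur~\cite{Schur} constructed the basic spin representation of $S_n$ and showed that its character essentially vanishes on permutations with an even cycle. Wales~\cite{Wales} studied its reduction modulo an odd prime $p$, where the dimension can drop if $p$ divides $n$ (see also~\cite{KleshchevTiep}). The factor of 2 in Theorem~\ref{thm:main} comes from this phenomenon. We prove what we need directly.

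Our constructions have their origin in K\"orner's problem on \emph{reversing} families, in which every quotient must have a 2-cycle. Improving on F\"uredi, Kantor, Monti, and Sinaimeri~\cite{FKMS}, Harcos and Solt\'esz~\cite[\S5]{HarcosSoltesz} built large reversing families by completing the four partial permutations
\begin{equation}\label{eq:four}
(1,2,3,*,\ldots,*), \quad (2,1,4,*,\ldots,*), \quad (3,4,1,*,\ldots,*), \quad (4,3,2,*,\ldots,*).
\end{equation}
We borrow their completion step. For $n=7$, completing each member of~\eqref{eq:four} by a copy of $P_4$ already gives $4 \cdot 8 = 32$ permutations. We extend~\eqref{eq:four} to an infinite series of examples by a parity argument, and we add a second construction that handles the remaining $n$ in Theorem~\ref{thm:sylow}.

Section~\ref{sec:prelim} collects background, Section~\ref{sec:inj} contains the constructions, and Section~\ref{sec:proofs} proves the three theorems. The last two sections give a consequence for Steinberg-like characters and some open problems.

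\section{Preliminaries}\label{sec:prelim}

We write $[n] = \{1,\ldots,n\}$ and compose permutations from right to left. The sign of a permutation is $(-1)^e$, where $e$ is its number of even cycles. Hence every odd permutation has an even cycle, and an even permutation with one even cycle has at least two.

Let $K$ be a field of characteristic other than 2, and let $W$ be a $d$-dimensional vector space over $K$ with a symmetric bilinear form $\langle \cdot,\cdot \rangle$. The \emph{Clifford algebra} $\Cl(W)$ is the associative unital $K$-algebra generated by $W$ subject to
\[
uv + vu = \langle u,v \rangle \cdot 1 \quad \text{for all } u,v \in W.
\]
Fix an orthogonal basis $w_1,\ldots,w_d$ of $W$. For $I = \{i_1 < \cdots < i_k\} \subseteq [d]$, let $w_I := w_{i_1}\cdots w_{i_k}$. We use the standard fact that the $w_I$ form a basis of $\Cl(W)$, so that $\dim \Cl(W) = 2^d$ (see~\cite[Ch.~V]{Lam}). Let $\tau(x) \in K$ denote the coefficient of $w_\emptyset = 1$ in $x \in \Cl(W)$.

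\begin{lemma}\label{lem:trace}
We have $\tau(xy) = \tau(yx)$ for all $x,y \in \Cl(W)$. Moreover, $\tau$ vanishes on any product of an odd number of vectors of $W$.
\end{lemma}
\begin{proof}
Distinct basis vectors anticommute and each $w_i^2$ is a scalar, so $w_Iw_J$ is a scalar multiple of $w_{I \triangle J}$. Thus $\tau(w_Iw_J) = 0 = \tau(w_Jw_I)$ unless $I = J$, and the first claim follows by bilinearity. Likewise, a product of an odd number of vectors is a linear combination of monomials $w_I$ with $|I|$ odd.
\end{proof}

\section{Injections}\label{sec:inj}

It is useful to pose the problem for injections, which have room to vary their images.

\begin{definition}
Two injections $f,g \colon R \to C$ \emph{create an even cycle} if there are distinct $x_1,\ldots,x_{2l} \in R$, with $l \geq 1$, such that $g(x_i) = f(x_{i+1})$ for all $i$, indices taken modulo $2l$. A family of injections is \emph{even-cycle-intersecting} if any two distinct members create an even cycle. For $m \leq n$, let $\alpha(m,n)$ be the largest size of such a family when $|R| = m$ and $|C| = n$.
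\end{definition}

\noindent This relation is symmetric, it forces $f \neq g$, and it persists when $f$ and $g$ are extended to a larger domain. For permutations, it says that $f^{-1}g$, or equivalently its conjugate $gf^{-1}$, has an even cycle. Therefore $\alpha(n,n) = \alpha_n$. Note also that $\alpha(m,n)$ is non-decreasing in $n$.

We begin with two product constructions, claiming no originality for either. The first is the completion step of~\cite{HarcosSoltesz}, and the second is the wreath product that builds $P_n$.

\begin{lemma}\label{lem:complete}
If $1 \leq m < n$, then $\alpha_n \geq \alpha(m,n)\,\alpha_{n-m}$.
\end{lemma}
\begin{proof}
Take a largest even-cycle-intersecting family of injections $[m] \to [n]$. Extend each member $f$ in $\alpha_{n-m}$ ways, using an even-cycle-intersecting family of bijections from $[n] \setminus [m]$ to $[n] \setminus f([m])$. Extensions of different members create an even cycle inside $[m]$, and distinct extensions of the same member create one outside $[m]$.
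\end{proof}

\begin{lemma}\label{lem:double}
If $1 \leq m \leq n$, then $\alpha(2m,2n) \geq 2^m \alpha(m,n)$. Equivalently, the ratio $\alpha(m,n)/2^m$ does not decrease when $m$ and $n$ are both doubled.
\end{lemma}
\begin{proof}
Let $\cF$ be an even-cycle-intersecting family of injections $R \to C$. For $f \in \cF$ and $\varepsilon \in \mathbb{Z}_2^R$, define the injection
\[
f_\varepsilon \colon R \times \mathbb{Z}_2 \to C \times \mathbb{Z}_2, \qquad f_\varepsilon(x,j) = (f(x),\, j+\varepsilon_x).
\]
If $\varepsilon_x \neq \eta_x$, then $f_\varepsilon$ and $f_\eta$ create a 2-cycle on $\{x\} \times \mathbb{Z}_2$. Now let $f,g \in \cF$ create an even cycle on $Z = \{x_1,\ldots,x_{2l}\}$, and let $\varepsilon,\eta$ be arbitrary. Both $f_\varepsilon$ and $g_\eta$ map $Z \times \mathbb{Z}_2$ onto $f(Z) \times \mathbb{Z}_2$, so $f_\varepsilon^{-1}g_\eta$ permutes $Z \times \mathbb{Z}_2$. It sends $\{x_i\} \times \mathbb{Z}_2$ to $\{x_{i+1}\} \times \mathbb{Z}_2$, so each of its cycles there has length divisible by $2l$.
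\end{proof}

The next two lemmas use the extra room. The first shows that a point of the domain can be deleted without lowering the ratio $\alpha(m,n)/2^m$.

\begin{lemma}\label{lem:delete}
If $n \geq 2$, then $\alpha(n-1,n) \geq \alpha_n/2$.
\end{lemma}
\begin{proof}
At least half of the members of an extremal family in $S_n$ have the same sign. If $\sigma \neq \pi$ are two of them, then $\sigma^{-1}\pi$ is an even permutation with an even cycle, so it has at least two even cycles. One of these avoids the point $n$. Hence the restrictions of $\sigma$ and $\pi$ to $[n-1]$ create an even cycle, and in particular they are distinct.
\end{proof}

\noindent Applied to $P_4$, this argument recovers~\eqref{eq:four}. The second lemma shows that a new point of the domain always makes space for one more member.

\begin{lemma}\label{lem:add}
If $m \geq 1$, then $\alpha(m+1,2m) \geq \alpha_m + 1$.
\end{lemma}
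\begin{proof}
Let $\cF \subseteq S_m$ be extremal. Extend each $\sigma \in \cF$ to an injection $\hat\sigma \colon \{0\} \cup [m] \to [2m]$ by setting $\hat\sigma(0) = m + \sigma^{-1}(1)$. Any two of these create an even cycle inside $[m]$. Define one further injection $h$ by $h(0) = 1$ and $h(i) = m+i$ for $i \in [m]$. Given $\sigma \in \cF$, put $i = \sigma^{-1}(1)$. Then $h(0) = \hat\sigma(i)$ and $h(i) = \hat\sigma(0)$, so $h$ and $\hat\sigma$ create a 2-cycle.
\end{proof}

\begin{proposition}\label{prop:blocks}
For all integers $b > c \geq 0$, we have
\begin{align}
\alpha(2^b-2^c,\,2^b) &\geq 2^{2^b-2^c-1}, \label{eq:minus}\\
\alpha(2^b+2^c,\,2^{b+1}) &> 2^{2^b+2^c-2}. \label{eq:plus}
\end{align}
\end{proposition}
\begin{proof}
Let $q = 2^{b-c} \geq 2$, so that $\alpha_q \geq |P_q| = 2^{q-1}$. Lemmas~\ref{lem:delete} and~\ref{lem:add} give
\[
\frac{\alpha(q-1,q)}{2^{q-1}} \geq \frac12 \qquad \text{and} \qquad \frac{\alpha(q+1,2q)}{2^{q+1}} \geq \frac{2^{q-1}+1}{2^{q+1}} > \frac14.
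\]
Now apply Lemma~\ref{lem:double} $c$ times to each inequality.
\end{proof}

\begin{corollary}\label{cor:sum}
Suppose that $n = 2^k + \sum_{i=1}^r (2^{b_i} - 2^{c_i})$, where $k \geq b_i > c_i \geq 0$ for all $i$. Then $\alpha_n \geq 2^{n-r-1}$.
\end{corollary}
\begin{proof}
We use induction on $r$. If $r = 0$, take $P_n$. Otherwise, let $m = 2^{b_r} - 2^{c_r}$. Since $n \geq 2^{b_r}$, inequality~\eqref{eq:minus} gives $\alpha(m,n) \geq 2^{m-1}$. By Lemma~\ref{lem:complete} and induction,
\[
\alpha_n \geq 2^{m-1} \cdot 2^{n-m-r} = 2^{n-r-1}. \qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:sylow}, and~\ref{thm:all}}\label{sec:proofs}

Suppose that $n$ is not a power of 2, and let $p$ be an odd prime dividing $n$. The group $S_n$ acts on $\mathbb{F}_p^n$ by $\sigma e_i = e_{\sigma(i)}$. Let $V \subseteq \mathbb{F}_p^n$ be the subspace of vectors with coordinate sum zero. The all-ones vector $\mathbf{1}$ is orthogonal to $V$ under the dot product, and it \emph{belongs} to $V$ because $p$ divides $n$. Hence the dot product and the action of $S_n$ both descend to
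\[
W := V / \mathbb{F}_p\mathbf{1}, \qquad \dim W = n-2.
\]
We denote a vector of $V$ and its image in $W$ by the same symbol. For a transposition $t = (i\ j)$ with $i<j$, let $r_t := e_i - e_j \in W$. Since $\langle r_t,r_t \rangle = 2$, we have $r_t^2 = 1$ in $\Cl(W)$.

\begin{lemma}\label{lem:vanish}
Let $t_1,\ldots,t_k$ be transpositions whose product $\rho = t_1 \cdots t_k$ has an even cycle. Then $x := r_{t_1} \cdots r_{t_k}$ satisfies $\tau(x) = 0$.
\end{lemma}
\begin{proof}
If $k$ is odd, this is Lemma~\ref{lem:trace}, so assume $k$ is even. A transposition $t$ acts on $W$ by $t(v) = v - \langle r_t,v \rangle r_t$. Therefore
\[
r_t v r_t = (\langle r_t,v \rangle - v r_t)\, r_t = \langle r_t,v \rangle r_t - v = -t(v),
\]
that is, $r_t v = -t(v)\, r_t$. Using this $k$ times gives $xv = \rho(v)\,x$ for all $v \in W$.

Let $(i_1\ i_2\ \cdots\ i_{2l})$ be an even cycle of $\rho$, and put
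\[
v = \sum_{j=1}^{2l} (-1)^j e_{i_j}, \qquad w = e_{i_2} - e_{i_1}.
\]
Both vectors have coordinate sum zero. We have $\rho(v) = -v$, so $xv + vx = 0$. We also have $vw + wv = \langle v,w \rangle = 2$. Lemma~\ref{lem:trace} now gives
\[
2\tau(x) = \tau(xvw) + \tau(xwv) = \tau(xvw) + \tau(vxw) = \tau\big((xv+vx)w\big) = 0.
\]
As $p$ is odd, $\tau(x) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cF \subseteq S_n$ be even-cycle-intersecting. For each $\sigma \in \cF$, fix a factorization $\sigma = t_1 \cdots t_k$ into transpositions, and let $x_\sigma := r_{t_1} \cdots r_{t_k} \in \Cl(W)$. This element is invertible, with $x_\sigma^{-1} = r_{t_k} \cdots r_{t_1}$. Thus $x_\sigma x_\pi^{-1}$ is the product of the vectors $r_t$ along a factorization of $\sigma\pi^{-1}$. By Lemma~\ref{lem:vanish}, for all $\sigma,\pi \in \cF$ we have
\[
\tau(x_\sigma x_\pi^{-1}) =
\begin{cases}
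1 & \text{if } \sigma = \pi;\\
0 & \text{otherwise.}
\end{cases}
\]
If $\sum_{\sigma \in \cF} \lambda_\sigma x_\sigma = 0$ with $\lambda_\sigma \in \mathbb{F}_p$, then multiplying by $x_\pi^{-1}$ and applying $\tau$ yields $\lambda_\pi = 0$. So the $x_\sigma$ are linearly independent, and
\[
|\cF| \leq \dim \Cl(W) = 2^{n-2}.
\]

Now let $n = 2^a + 2^b - 2^c$ with $a \geq b > c \geq 0$. Then $2^a < n < 2^{a+1}$, so the upper bound applies. Corollary~\ref{cor:sum} with $r=1$ gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sylow}]
If $s(n) = 1$, then $P_n$ is extremal by~\eqref{eq:old}. If $s(n) = 2$, then $P_n$ is extremal by Theorem~\ref{thm:main}. Suppose $s(n) \geq 3$. Let $2^b > 2^c$ be the two smallest powers in the binary expansion of $n$, and let $m = 2^b + 2^c$. Then $n-m$ is a positive multiple of $2^{b+1}$ with $s(n-m) = s(n)-2$. In particular $n \geq 2^{b+1}$, so Lemma~\ref{lem:complete} and~\eqref{eq:plus} give
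\[
\alpha_n \geq \alpha(m,n)\,|P_{n-m}| > 2^{m-2} \cdot 2^{n-m-s(n)+2} = |P_n|.
\]
This proves the first claim.

For the second claim, let $n \geq 5$. It suffices to find an even-cycle-intersecting family of size $|P_n|$ that is not a double-translate of $P_n$. Let $Q = P_n \cap A_n$, which has index 2 in $P_n$, and let $\rho = (1\ 2)(3\ 4\ 5)$. The family $\cF = Q \cup Q\rho$ has size $|P_n|$. The quotient of two distinct members is either a non-identity element of $Q$ or an odd permutation, so it has an even cycle. A double-translate of $P_n$ is a coset of a Sylow 2-subgroup, so if it contains the identity, then it is a 2-group. But $\cF$ contains both the identity and the element $\rho$ of order 6.

The case $n=2$ is trivial, so let $n \in \{3,4\}$. The identity and the even permutations with an even cycle form a normal subgroup $Q$, which is trivial for $n=3$ and is the Klein four-group for $n=4$. In both cases $S_n/Q \cong S_3$ and $|P_n| = 2|Q|$. In an even-cycle-intersecting family, the members of a given sign lie in a single coset of $Q$. So an extremal family has the form $Q\sigma \cup Q\pi$ with $\sigma\pi^{-1}$ odd. The image of $\sigma\pi^{-1}$ in $S_n/Q$ has order 2. Hence $Q\sigma\pi^{-1} \cup Q$ is a Sylow 2-subgroup, and the family is one of its cosets.
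\end{proof}

To deduce Theorem~\ref{thm:all} from Corollary~\ref{cor:sum}, we need to write an integer economically as a sum of differences of powers of 2.

\begin{lemma}\label{lem:digits}
Let $k \geq 1$. Every integer $0 \leq x < 2^k$ is a sum of at most $k/4 + O(k^{2/3})$ terms of the form $2^b - 2^c$ with $k \geq b > c \geq 0$.
\end{lemma}
\begin{proof}
Let $\ell = \lceil k^{1/3} \rceil$ and $t = \lfloor k/\ell \rfloor$. Divide the highest $t\ell$ of the $k$ binary positions into $t$ blocks of $\ell$ consecutive positions. Fewer than $\ell$ positions are left over. For each leftover position $i$ with digit 1, output the term $2^{i+1} - 2^i$.

We read the blocks from most to least significant, keeping a \emph{reserve} of powers of 2 that is initially empty. Suppose that the reserve has $h$ elements, and put $y = h/\ell^2$. Suppose that the next block occupies positions $j,\ldots,j+\ell-1$, and has $z$ zeros and $u = \ell - z$ ones.
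\begin{enumerate}
\item[(i)] If $z > y\ell$, add $2^i$ to the reserve for each position $i$ of the block with digit 1.
\item[(ii)] If $z \leq y\ell$, then $z \leq h$. Output the term $2^{j+\ell} - 2^j$. For each position $i$ of the block with digit 0, remove some $2^b$ from the reserve and output $2^b - 2^i$. Here $b > i$, since $2^b$ came from an earlier block.
\end{enumerate}
In either case, the sum of the output and the reserve grows by the contribution of the block to $x$. After the last block, output each $2^b$ remaining in the reserve as $2^{b+1} - 2^b$. The terms now sum to $x$. Their number is at most $U + t + \ell$, where $U$ counts all the powers ever added to the reserve.

To bound $U$, let $\Psi(h) = h - h^2/(2\ell^2)$, so that $\Psi(0) = 0$ and $\Psi(h) \leq \ell^2/2$ for all $h$. A step of type~(i) raises both $U$ and $h$ by $u < (1-y)\ell$. It therefore changes $U - \Psi(h)$ by
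\[
yu + \frac{u^2}{2\ell^2} \leq y(1-y)\ell + \frac12 \leq \frac{\ell}{4} + \frac12.
\]
A step of type~(ii) fixes $U$ and lowers $h$ by $z \leq y\ell$. It changes $U - \Psi(h)$ by
\[
(1-y)z + \frac{z^2}{2\ell^2} \leq \frac{\ell}{4} + \frac12,
\]
since $(1-y)z$ is at most $(1-y)y\ell$ if $y \leq 1$ and at most 0 otherwise. Summing over the blocks gives $U \leq k/4 + t/2 + \ell^2/2$. As $t$ and $\ell^2$ are both $O(k^{2/3})$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $n = 2^k + x$ with $0 \leq x < 2^k$. By Lemma~\ref{lem:digits}, Corollary~\ref{cor:sum} applies with $r \leq k/4 + O(k^{2/3})$, and $k \leq \log_2 n$.
\end{proof}

\section{Steinberg-like Characters}\label{sec:steinberg}

Let $G$ be a finite group with Sylow 2-subgroup $P$. Following Malle and Zalesski~\cite{MalleZalesski}, a character of $G$ is \emph{Steinberg-like} for the prime 2 if it has degree $|P|$ and vanishes on all elements of even order. Lindzey~\cite[\S5]{Lindzey} observed that a large family with pairwise quotients of even order rules out such a character containing the trivial one. He also asked whether a relaxation with non-negative real multiplicities exists for simple groups. Combining his observation with Theorem~\ref{thm:sylow} gives a negative answer for almost all alternating groups.

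\begin{corollary}
Let $s(n) \geq 3$, and let $G$ be $S_n$ or $A_n$. There is no non-negative real combination $f$ of irreducible characters of $G$ that vanishes on all elements of even order and satisfies $\langle f,1_G \rangle = 1$ and $f(1) = |P|$. In particular, no Steinberg-like character of $G$ for the prime 2 has a trivial constituent.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:sylow}, there is an even-cycle-intersecting family $\cF \subseteq G$ with $|\cF| > |P|$. (For $A_n$, take the larger sign class of an extremal family in $S_n$ and translate it.) If $\chi$ is afforded by a unitary representation $\varrho$, then $\sum_{\sigma,\pi \in \cF} \chi(\sigma\pi^{-1})$ is the squared Frobenius norm of $\sum_{\sigma \in \cF} \varrho(\sigma)$, so it is non-negative. Any $f$ as in the statement would therefore satisfy
\[
|\cF|\,|P| = \sum_{\sigma,\pi \in \cF} f(\sigma\pi^{-1}) \geq |\cF|^2,
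\]
a contradiction. Finally, a Steinberg-like character restricts to the regular character of $P$, so it contains $1_G$ at most once.
\end{proof}

Even when $P_n$ is extremal, complex characters may fail to certify it. Let $\Gamma(G)$ be the Cayley graph of $G$ generated by its non-identity elements of odd order, so that $\alpha_n$ is the independence number of $\Gamma(S_n)$. Define $\phi \colon A_6 \to \mathbb{R}$ to be $1$ at the identity, $1/9$ on the 45 involutions and the 90 elements of order 4, and $0$ elsewhere. The irreducible characters of $A_6$ give the following values.
\[
\begin{array}{c|rrrrrrr}
\chi(1) & 1 & 5 & 5 & 8 & 8 & 9 & 10\\
\chi \text{ on elements of order } 2 & 1 & 1 & 1 & 0 & 0 & 1 & -2\\
\chi \text{ on elements of order } 4 & 1 & -1 & -1 & 0 & 0 & 1 & 0\\ \hline
\sum_g \phi(g)\chi(g) & 16 & 0 & 0 & 8 & 8 & 24 & 0
\end{array}
\]
The last row is non-negative, so the matrix $(\phi(\sigma\pi^{-1})/360)_{\sigma,\pi \in A_6}$ is positive semidefinite. It has trace 1, it vanishes on the edges of $\Gamma(A_6)$, and its entries sum to 16. Hence $\vartheta(\Gamma(A_6)) \geq 16$ by~\cite[Theorem~4]{Lovasz}. The graph $\Gamma(S_6)$ is the disjoint union of two copies of $\Gamma(A_6)$, so $\vartheta(\Gamma(S_6)) \geq 32$, whereas $\alpha_6 = 16$. Thus no edge weighting in the Delsarte--Hoffman bound can yield Theorem~\ref{thm:main}.

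\section{Open Problems and Future Work}

The natural replacement for Conjecture~\ref{con:sylow} is the following question, which we have not been able to settle.

\begin{question}
Is $\alpha_n = 2^{n-2}$ for every $n$ that is not a power of 2? If not, is $\alpha_n / 2^n$ at least bounded away from zero?
\end{question}

\noindent The first open case is $n = 13$. Lemmas~\ref{lem:complete} and~\ref{lem:add} give $\alpha_{13} \geq \alpha(5,8)\,\alpha_8 \geq 9 \cdot 2^7$, and Theorem~\ref{thm:main} gives $\alpha_{13} \leq 16 \cdot 2^7$.

Corollary~\ref{cor:sum} alone cannot improve the exponent $1/4$ in Theorem~\ref{thm:all}. Indeed, by the minimality of the non-adjacent form~\cite{Reitwiesner}, the integer $(4^j-1)/3$ is not a signed sum of fewer than $j$ powers of 2. It would help to know which $m$ satisfy $\alpha(m,n) \geq 2^{m-1}$ for large $n$. Proposition~\ref{prop:blocks} supplies all $m = 2^b - 2^c$, and the smallest undecided value is $m = 5$.

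Finally, Theorem~\ref{thm:main} applies to reversing families, but it does not lower the base 2 of the exponential bound in K\"orner's problem. Doing so would have to exploit the fact that the even cycles in question have length exactly 2.

\end{document}
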